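# Universal covers of semialgebraic groups: a short proof by invariant derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barriga proved that the o-minimal universal cover of a connected, abelian, definably compact semialgebraic group is an open subgroup of the universal cover of an algebraic group. We give a short proof from two elementary lemmas on fields of Nash germs and Weil's theorem on birational group laws. It uses neither the group configuration nor $G^{00}$. It also shows that compactness and commutativity are unnecessary.

## 1. Introduction

Let $R$ be a sufficiently saturated real closed field. *Definable* means semialgebraic over $R$, and *Nash* means definable and $C^\infty$. Connectedness, paths and coverings are meant in the (locally) definable sense. We write $\widetilde A$ for the o-minimal universal covering group of a connected definable group $A$.

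**Theorem.** *Let $G$ be a connected definable group. There are a connected algebraic group $H$ over $R$, an open connected locally definable subgroup $\mathcal W$ of $\widetilde{H(R)^0}$, and a locally definable homomorphism $\bar\theta:\mathcal W\to G$ that is the o-minimal universal covering homomorphism of $G$.*

### Previous results

Hrushovski and Pillay [HP1, HP2] used the group configuration to show that $G$ is locally isomorphic to some $H(R)$. Over $\mathbb R$ this identifies the universal covers. Over $R$ it does not, since the neighbourhoods may be infinitesimal and local homomorphisms need not extend. For example, the local isomorphism from $(R,+)$ to $([0,1),+\bmod 1)$ does not extend to a definable homomorphism.

Barriga proved the Theorem for abelian definably compact $G$ [B2, Theorem 7.2]. She first carries out the group configuration at group-generic points, obtaining a local homomorphism on a set containing $G^{00}$ [B1]. She then passes to universal covers using simply connected neighbourhoods of $G^{00}$, the structure of $\mathcal U/\mathcal U^{00}$ for locally definable abelian groups $\mathcal U$, and convex hulls.

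The simplest earlier proof known to me is her later one [B3]. It replaces convex hulls by monodromy, but still rests on [B1] and on $G^{00}$. That paper also deduces the nonabelian definably compact case, and asks whether compactness can be dropped for abelian groups [B3, Question 1.3].

### What is new

Sections 2–4 prove the Theorem for all abelian $G$. This contains Barriga's theorem and answers her question. Section 5, which is not needed for her theorem, removes commutativity. We use neither the results of [B1, B2, B3] nor the Hrushovski–Pillay theorem.

The key is Lemma 1. If two fields of Nash germs have maximal transcendence degree and are stable under the invariant vector fields, then their intersection has the same properties. We can therefore choose the function field of $H$ to consist of functions that are meromorphic on *every chart of a finite atlas* of $G$. There is then no small neighbourhood to enlarge.

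The use of a minimal polynomial in Lemma 1 is an infinitesimal form of an idea of H. A. Schwarz. Baro, de Vicente and Otero [BVO] used that idea to turn algebraic addition theorems on $\mathbb C^n$ into rational ones. Section 4.1 is the classical construction of a developing map.

### Standard facts used

Put $n=\dim G$.

**(F1) Nash functions** [BCR, §§2.9, 8.1]. A Nash germ is determined by its Taylor series and is algebraic over the field generated by the coordinates. A Nash function on a connected open set is determined by its germ at one point. The inverse function theorem holds.

**(F2) Definable groups** ([P, §2]; see also [HP2, §1]). The group $G$ has a Nash group structure with finitely many charts. If $U\subseteq G$ is definable and $\dim(G\setminus U)<n$, then finitely many left translates of $U$ cover $G$.

**(F3) Weil's theorem** [W]. Let $X$ be a geometrically integral variety over a field $k$. Let $m:X\times X\dashrightarrow X$ be an associative rational map over $k$ such that $(x,y)\mapsto(x,m(x,y))$ and $(x,y)\mapsto(m(x,y),y)$ are birational. Then $X$ is $k$-birational to a connected algebraic group over $k$, by a map carrying $m$ to the group law.

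**(F4) Coverings** ([EE, EEP]; [EO, Proposition 2.11]). For a connected definable group $A$, the locally definable group $\widetilde A$ is connected and simply connected. The kernel of $\widetilde A\to A$ is $\pi_1(A)$, which is finitely generated by triangulation. A continuous locally definable map on $\widetilde A$ lifts through any locally definable covering of its target, uniquely once the lift of one point is chosen. A surjective definable homomorphism with finite kernel is a covering.

## 2. Two lemmas on fields of germs

Let $K$ be the fraction field of the ring of Nash germs at $e\in G$. Let $K^{(2)}$ be the corresponding field at $(e,e)\in G\times G$, with variables $x,y$. Each $f\in K$ gives elements $f(x)$, $f(y)$ and $f(xy)$ of $K^{(2)}$.

All subfields of $K$ are assumed to contain $R$. For subfields $L,M$, let $L_xM_y\subseteq K^{(2)}$ be the field generated by $L_x=\{f(x):f\in L\}$ and $M_y=\{f(y):f\in M\}$.

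Fix Nash coordinates $t=(t_1,\dots,t_n)$ for $y$, centred at $e$. Taylor expansion in $y$ gives an embedding
$$K^{(2)}\subseteq \operatorname{Frac}K[[t]].$$
It identifies $K_x$ with the coefficient field $K$ and sends $K_y$ into $\operatorname{Frac}R[[t]]$. We note three consequences.

* The fields $K_x$ and $K_y$ are linearly disjoint over $R$, as one sees by comparing coefficients.
* For $f\in K$, the element $f(xy)$ lies in $K[[t]]$ and has constant term $f$. Indeed, if $b$ is a nonzero germ, then $b(xy)$ has constant term $b$ and so is a unit of $K[[t]]$.
* If all $t$-derivatives of $c\in K^{(2)}$ vanish, then $c\in K_x$. Indeed, write $cb=a$ with $a,b\in K[[t]]$ and $b\ne0$. Differentiate this equation until $b$ becomes a unit. This shows that $c\in K[[t]]$, and the claim follows.

For $v\in T_eG$, let $D_v$ and $\bar D_v$ be the left- and right-invariant vector fields with value $v$ at $e$. They are Nash on all of $G$ and act as derivations of $K$. A superscript indicates the variable on which they act. Differentiating $f(xyg)$, $f(gxy)$ and $f(xgy)$ at $g=e$ gives
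$$D_v^y[f(xy)]=(D_vf)(xy),\qquad \bar D_v^x[f(xy)]=(\bar D_vf)(xy),\qquad D_v^x[f(xy)]=\bar D_v^y[f(xy)].\tag{1}$$

Call a subfield $L\subseteq K$ **full** if $K$ is algebraic over $L$ and $L$ is stable under all $D_v$ and $\bar D_v$. For subfields $L,M$, define the field
$$L*M=\{f\in K: f(xy)\in L_xM_y\}.$$

**Lemma 1.** *If $L$ and $M$ are full, then $L*M$ is full and is contained in $L\cap M$. In particular, $L\cap M$ is full.*

*Proof.* All the derivations in (1) preserve $L_xM_y$. The first two identities therefore show that $L*M$ is stable under $D_v$ and $\bar D_v$.

Let $f\in K$. By (F1), $f(xy)$ is algebraic over $K_xK_y$, hence over $L_xM_y$. Let
$$f(xy)^d+\sum_{j<d}c_j\,f(xy)^j=0,\qquad c_j\in L_xM_y,$$
be its minimal equation. The derivation $\partial_v=\bar D_v^y-D_v^x$ preserves $L_xM_y$ and kills $f(xy)$. Applying it gives an equation of smaller degree, so $\partial_vc_j=0$ for all $j$ and $v$.

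In the variables $(w,y)=(xy,y)$, the derivation $\partial_v$ is just $\bar D_v^y$. The right-invariant fields span the tangent spaces, so in these variables all $y$-derivatives of $c_j$ vanish. Thus $c_j=h_j(xy)$ for some $h_j\in K$. By definition $h_j\in L*M$, and $f^d+\sum h_jf^j=0$. Hence $K$ is algebraic over $L*M$.

Finally, let $f\in L*M$. Then $f(xy)\,b=a$ for some $a,b\in L[[t]]$ with $b\neq0$. Comparing the terms of lowest degree gives $f\in L$. Expanding in $x$ instead of $y$ gives $f\in M$. ∎

**Lemma 2.** *If $E$ is full and $E\subseteq K*K$, then $f(xy)\in E_xE_y$ for every $f\in E$.*

*Proof.* We first show that $f(xy)\in E[[t]]$ for all $f\in E$. Let $D_1,\dots,D_n$ be a basis of the left-invariant fields. Then $\partial/\partial t_i=\sum_j r_{ij}D_j^y$ with $r_{ij}\in R[[t]]$, so (1) gives
$$\frac{\partial}{\partial t_i}f(xy)=\sum_j r_{ij}\cdot(D_jf)(xy).$$
The constant term of $f(xy)$ is $f$, and $D_jf\in E$. Induction on the degree, for all $f\in E$ at once, shows that every coefficient lies in $E$.

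Next suppose that $f\in E$ and $f(xy)\in K_xM_y$ for some subfield $M$. We claim that $f(xy)\in E_xM_y$. Write
$$f(xy)\sum_j b_j(x)h_j(y)=\sum_j a_j(x)h_j(y),\tag{2}$$
where $a_j,b_j\in K$, the $h_j\in M$ are linearly independent over $R$, and $b_1=1$. After clearing the denominators of the $h_j$, this is an identity in $K[[t]]$. Apply an $E$-linear projection $\rho:K\to E$ to its coefficients. Since $f(xy)\in E[[t]]$, we obtain (2) with $a_j,b_j$ replaced by $\rho(a_j),\rho(b_j)$. The new sum on the left is nonzero, by linear disjointness and $\rho(b_1)=1$. This proves the claim.

Taking $M=K$ gives $f(xy)\in E_xK_y$. The same argument with $x$ and $y$ exchanged, using the right-invariant fields, then gives $f(xy)\in E_xE_y$. ∎

## 3. The algebraic group

We write $g\cdot v$ for the left translate of a tangent vector $v$ by $g$.

**Proposition 3.** *There are a connected algebraic group $H$ over $R$, a linear isomorphism $\alpha:T_eG\to T_eH(R)$, and a finite cover of $G$ by open definable sets $U$, each carrying a Nash map $\psi:U\to H(R)$ such that*
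$$d\psi(g\cdot v)=\psi(g)\cdot\alpha(v)\qquad(g\in U,\ v\in T_eG).\tag{3}$$
*If $G$ is abelian, so is $H$.*

*Proof.* **The field.** By (F2), we can write $G=g_1V_1\cup\dots\cup g_rV_r$, where each $V_i$ is a connected coordinate neighbourhood of $e$. Let $K_i$ be the fraction field of the ring of Nash functions on $V_i$. By (F1), it is a full subfield of $K$. By Lemma 1, so is
$$F=(K*K)\cap K_1\cap\dots\cap K_r.$$

Take a transcendence basis $f_1,\dots,f_n$ of $F$ over $R$. Let $E_0\subseteq F$ be generated by the $f_j$, $D_vf_j$ and $\bar D_vf_j$, with $v$ running through a basis of $T_eG$. Each $D_v$ and $\bar D_v$ maps $R(f_1,\dots,f_n)$ into $E_0$. Differentiating minimal polynomials over this subfield shows that it maps $E_0$ into $E_0$. So $E_0$ is full.

The involution $(\iota f)(x)=f(x^{-1})$ of $K$ exchanges $D_v$ and $-\bar D_v$, so $\iota E_0$ is full too. Put $E=E_0\cap\iota E_0$. This field is $\iota$-stable, is full by Lemma 1, and is finitely generated because $E_0$ is. Lemma 2 applies to it.

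**The group.** By linear disjointness, $E\otimes_RE$ is a domain with fraction field $E_xE_y$. Hence $E=R(X)$ for a geometrically integral variety $X$ of dimension $n$, and $E_xE_y=R(X\times X)$. By Lemma 2, the embedding $f\mapsto f(xy)$ defines a rational map $m:X\times X\dashrightarrow X$.

This map is associative, since both triple products pull $f$ back to $f(xyz)$. It is commutative if $G$ is. Since $E$ is $\iota$-stable, the substitutions
$$(x,y)\mapsto(x,x^{\pm1}y),\qquad (x,y)\mapsto(xy^{\pm1},y)$$
all map $E_xE_y$ into itself. So the two maps in (F3) are birational. We obtain a connected algebraic group $H$ with $R(H)=E$, whose multiplication pulls $f$ back to $f(xy)$.

The derivation $D_v|_E$ is a rational vector field $\xi_v$ on $H$. The first identity in (1) says that $\xi_v(ab)=a\cdot\xi_v(b)$ for generic $(a,b)$. Thus $h^{-1}\cdot\xi_v(h)$ is a constant $\alpha(v)$, and $\xi_v$ is regular and left-invariant. The linear map $\alpha$ is injective, because a derivation vanishing on $E$ vanishes on its algebraic extension $K$. As $\dim H=n$, it is an isomorphism.

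**The maps.** Let $H_0\subseteq H$ be a nonempty affine open subvariety, with coordinate ring $R[z_1,\dots,z_q]\subseteq E$. Since $E\subseteq K_i$, each $z_j$ is a quotient of Nash functions on $V_i$. Let $V_i'\subseteq V_i$ be the set where no denominator vanishes. By (F1), $\dim(V_i\setminus V_i')<n$.

The equations of $H_0$ hold among the $z_j$ in $K_i$. So $\psi=(z_1,\dots,z_q)$ is a Nash map $V_i'\to H_0(R)$. Likewise, if the polynomials $Q_{v,j}$ are the components of $\xi_v$ on $H_0$, then $D_vz_j=Q_{v,j}(z)$ holds in $K_i$, and hence on $V_i'$. This is (3).

By (F2), finitely many left translates of $\bigcup_i g_iV_i'$ cover $G$. Condition (3) is preserved by left translation in $G$, so every left translate of $V_i'$ carries a solution. ∎

## 4. Proof of the Theorem for abelian groups

### 4.1. The homomorphism

This subsection applies to any connected $G$. Call a Nash map satisfying (3) a *solution*. If $\psi$ is a solution, so is $x\mapsto h\psi(gx)$ for $g\in G$ and $h\in H(R)$. If $\psi,\psi'$ are solutions on a connected open set, then $x\mapsto\psi'(x)\psi(x)^{-1}$ has zero differential by (3), so it is constant.

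By Proposition 3, there are solutions $\psi_i$ on finitely many connected open sets $U_i$ covering $G$. On each component of $U_i\cap U_j$, the maps $\psi_i$ and $\psi_j$ differ by a constant left factor. Let $\Delta\le H(R)$ be the countable group generated by these finitely many constants.

Let $Y$ be the set of all germs of the maps $h\psi_i$ with $h\in\Delta$. The germs of one such map form a copy of $U_i$, and two copies overlap in a union of components of $U_i\cap U_j$. These charts make $Y$ a locally definable manifold. The part of $Y$ over $U_i$ is $U_i\times\Delta$, so $Y\to G$ is a locally definable covering.

By (F4), the universal covering $p:\widetilde G\to G$ lifts to $Y$. Evaluating germs gives a locally definable map
$$\Phi:\widetilde G\to H(R)$$
that near each point has the form $\psi\circ p$ for a solution $\psi$. After multiplying on the left by a constant, we may assume $\Phi(e)=e$.

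For fixed $a$, the map $b\mapsto\Phi(ab)\Phi(b)^{-1}$ is locally constant, by the two properties of solutions above. It is also locally definable, so it is constant along definable paths and equals $\Phi(a)$. Thus $\Phi$ is a homomorphism. It is a local homeomorphism because $\alpha$ is invertible. Its image lies in $B:=H(R)^0$ because $\widetilde G$ is connected.

Lift $\Phi$ to $\widetilde\Phi:\widetilde G\to\widetilde B$ with $\widetilde\Phi(e)=e$. This is again a local homeomorphism, and it is a homomorphism by uniqueness of lifts. So $\mathcal W=\widetilde\Phi(\widetilde G)$ is an open connected locally definable subgroup of $\widetilde B$.

**It remains to show that $\widetilde\Phi$ is injective.** Its inverse is then locally definable by saturation, and $\bar\theta=p\circ\widetilde\Phi^{-1}:\mathcal W\to G$ is the universal covering homomorphism.

### 4.2. Injectivity

Suppose that $G$, and hence $B$, is abelian, and write the groups additively. On $G$ and on $B$, multiplication by an integer $k\ge1$ has invertible differential. It therefore has finite kernel and, by connectedness, is surjective. By (F4) it is a covering, so it induces a bijection of the universal cover. Thus $\widetilde G$ and $\widetilde B$ are $\mathbb Q$-vector spaces, and $N=\ker\widetilde\Phi$ is a subspace.

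The group $\Lambda=\ker p$ is finitely generated and torsion-free. Identify it with some $\mathbb Z^l$, with the Euclidean norm. Both $N$ and $\Lambda$ are discrete kernels of locally definable maps, so each meets every definable set in a finite set.

Choose a definable section $s:G\to\widetilde G$ of $p$, not necessarily continuous, by picking sheets over a finite cover of $G$. Put $\lambda(a)=a-s(p(a))\in\Lambda$. The element
$$\lambda(2a)-2\lambda(a)=2s(p(a))-s(2p(a))$$
ranges over a definable subset of $\Lambda$, so its norm is bounded by a constant $C$. Hence
$$\|\lambda(a/2)\|\le\tfrac12\bigl(\|\lambda(a)\|+C\bigr).$$

For fixed $a$, the elements $\lambda(a/2^j)$, $j\geq 0$, therefore lie in a finite set $S$. So all the $a/2^j$ lie in the definable set $s(G)+S$. If $a\in N$, they also lie in $N$, so two of them coincide and $a=0$. This proves the Theorem for abelian $G$. ∎

## 5. Complement: nonabelian groups

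Only §4.2 used commutativity. In general, injectivity follows by transfer to $\mathbb R$. Let $R_0$ be the field of real algebraic numbers. We use three more standard facts.

* **(a)** A definable group is definably homeomorphic to $X(R)$ for a semialgebraic set $X$ over $R_0$, with finitely many given points going to $R_0$-points. This follows from affine embedding and triangulation [vdD, Chapters 8, 10].
* **(b)** The natural maps from $\pi_1(X(R_0))$ to $\pi_1(X(R))$ and to the topological fundamental group of $X(\mathbb R)$ are bijective [DK, Chapter III].
* **(c)** A local isomorphism of connected, locally contractible topological groups lifts to an isomorphism of their universal covering groups [C, Chapter II].

Let $a\in\ker\widetilde\Phi$. By (a), regard $B$ as a subspace of some $R^q$, and identify the space $G$ with $X(R)$ so that $e,p(a)\in X(R_0)$. By (b), there is a path $\gamma$ defined over $R_0$ whose lift $\tilde\gamma$ runs from $e$ to $a$. The path $\beta=\Phi\circ\tilde\gamma$ is a null-homotopic loop in $B$, since its lift $\widetilde\Phi\circ\tilde\gamma$ is closed.

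Near $e$ we have $\Phi=\phi\circ p$, where $\phi$ is a definable local isomorphism from $G$ to $B$. For every $t\in[0,1]$,
$$\beta(t')=\beta(t)\,\phi\bigl(\gamma(t)^{-1}\gamma(t')\bigr)\quad\text{for all $t'$ near $t$}.\tag{4}$$

Keep $X$, $e$ and $\gamma$ fixed. Choose formulas defining the group law on $X$, the group $B$, the map $\phi$, the loop $\beta$ and a based null-homotopy of $\beta$. Consider the assertion that, for some parameters, these formulas define a topological group law on $X$ with identity $e$, a topological group, a local isomorphism between them, a loop at the identity satisfying (4), and a based null-homotopy of that loop. This is a first-order sentence over $R_0$ that holds in $R$. By Tarski's principle it holds in $\mathbb R$.

Over $\mathbb R$, apply (c) to $X(\mathbb R)$ and the identity component of the second group. By (4), the resulting isomorphism of universal covers carries the lift of $\gamma$ to the lift of $\beta$. The latter is closed, so $\gamma$ is a null-homotopic loop in $X(\mathbb R)$. By (b), it is a null-homotopic loop in $X(R)$. Hence $a=e$, and the Theorem holds for every connected definable $G$. ∎
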